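\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Tt}{\mathbb T}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The two-thirds law for Lyapunov exponents]{The two-thirds law for Lyapunov exponents of random billiards and standard maps}
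\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maximal Lyapunov exponent $\lambda_\eps$ of a conservative map under additive noise of small amplitude $\eps$. For every smooth convex billiard table on a surface of constant curvature, other than a geodesic disk, we prove that $\lambda_\eps\ge c\,\eps^{2/3}$. The noise may have any bounded centered law that is not a point mass. The power $2/3$ is optimal: for ellipses we show that $\eps^{-2/3}\lambda_\eps$ converges, and we identify the limit. The lower bound follows from a general theorem, valid in every dimension, on maps with a positive measure family of KAM tori. It requires no information on the dynamics outside the tori, and it applies to generalized standard maps and to symplectic maps with a nondegenerate elliptic periodic point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

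The phase space of a conservative map is usually shared between invariant tori, on which the Lyapunov exponents vanish, and a remainder about which little can be proved. Noise destroys this partition and tends to create exponential instability. Del Magno, Lopes Dias and Gaiv\~ao~\cite{DLG} made this precise for two classical families. Under absolutely continuous additive noise, a convex billiard has non-zero exponents unless the table is a geodesic disk, and a generalized standard map has non-zero exponents unless its potential is constant. Their argument is qualitative, so it does not say how long weak noise takes to make the motion unstable.

This paper gives the sharp bound on that time. For noise of amplitude $\eps$, it is $O(\eps^{-2/3})$ in every smooth convex table other than a disk, and it is exactly of this order in an ellipse. The same bound holds for a large class of conservative maps in any dimension.

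Let $\Tt^d$ be a flat torus with Haar probability measure $m$. Following~\cite{DLG}, a \emph{toral map} is an $m$-preserving map $g\colon\Tt^d\to\Tt^d$ which is a $C^1$ diffeomorphism from an open set $N$ of full measure onto its image, and for which $\log^+\|(Dg)^{\pm1}\|\in L^1(m)$. By a \emph{noise} we mean a bounded random vector $\xi\in\Rr^d$ with mean zero and covariance matrix $\Sigma\neq0$. Its law $\nu$ may be singular, or even supported on two points. For independent copies $\xi_0,\xi_1,\dots$ of $\xi$, put
\[
f_x(y)=g(y)+x,\qquad F^n=f_{\eps\xi_{n-1}}\circ\dots\circ f_{\eps\xi_0},
\]
and
\[
\lambda_\eps=\lim_{n\to\infty}\frac1n\,\Ee\int\log\|DF^n(y)\|\,dm(y).
\]
Thus $\lambda_\eps$ is the mean of the maximal Lyapunov exponent. If $g$ is continuous and $\nu$ is absolutely continuous, that exponent equals $\lambda_\eps$ almost everywhere, by~\cite[Section~3]{DLG}.

We begin with a quantitative form of the criterion used in~\cite{DLG}.

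\begin{theorem}\label{thm:gap}
Let $g$ be a toral map and let $\Sigma$ be invertible. Suppose that no probability measure on $\Pp^{d-1}$ is invariant under $Dg(y)$ for $m$-a.e.\ $y$. Then $\liminf_{\eps\to0}\eps^{-2}\lambda_\eps>0$.
\end{theorem}

Lower bounds on the scale of the variance of the noise were obtained for stochastic differential equations by Bedrossian, Blumenthal and Punshon-Smith~\cite{BBP} and by Bedrossian and Wu~\cite{BW}. Theorem~\ref{thm:gap} is a discrete-time relative of their results. In this generality the power $2$ cannot be lowered (Remark~\ref{rem:two}). Our main result is that invariant tori, which carry no instability in the absence of noise, force a much larger exponent in its presence.

\begin{defn}\label{def:KAM}
Let $G=\Zz_p\times\Rr^k/\Zz^k$, with $p\ge1$ and $0<k<d$, and let $d\varphi$ be its Haar probability measure. A \emph{KAM family} for $g$ consists of
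\begin{itemize}
\item an open set $J\subset\Rr^{d-k}$ and a compact set $\Theta\subset J$ of positive measure,
\item a $C^\infty$ map $\alpha\colon J\to G$ such that the translation by $\alpha(I)$ is ergodic for a.e.\ $I\in\Theta$,
\item a $C^\infty$ diffeomorphism $\Psi$ from $G\times J$ onto an open subset of $N$ on which $g$ is $C^\infty$,
\end{itemize}
such that
\[
g(\Psi(\varphi,I))=\Psi(\varphi+\alpha(I),I)\qquad\text{for all }(\varphi,I)\in G\times\Theta .
\]
We denote the family, and also the set $\Psi(G\times\Theta)$, by $\KK$.
\end{defn}

We regard $\varphi$ and $I$ as functions on the image of $\Psi$, and introduce the $(d-k)\times k$ matrix
\[
q(\varphi,I,x)=\partial_\varphi\bigl[DI(\Psi(\varphi,I))\,x\bigr],\qquad x\in\Rr^d .
\]
It measures how far a small translation in the direction $x$ turns the tangent spaces of a torus away from those of the tori it meets. The torus labelled by $I$ is \emph{sheared} if $D\alpha(I)$ is injective. It is \emph{tilted} if no non-zero vector is annihilated by all the matrices $q(\varphi,I,x)$ with $\varphi\in G$ and $x\in\ran\Sigma$. When $d=2$, these conditions say that the numbers
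\[
a(I)=\alpha'(I),\qquad b(I)=\int_G\Ee\,q(\varphi,I,\xi)^2\,d\varphi
\]
are non-zero. In that case we set
\begin{equation}\label{eq:Lambda}
\Lambda(\KK)=c_*\int_{\KK}(a^2b)^{1/3}\,dm,\qquad
c_*=\Bigl(\frac34\Bigr)^{1/3}\frac{\sqrt\pi}{\Gamma(1/6)}=0.2893\ldots
\end{equation}

\begin{theorem}\label{thm:main}
Let $g$ be a toral map and let $\xi$ be any noise.
\begin{enumerate}
\item If $g$ has a KAM family in which a positive measure set of tori are sheared and tilted, then $\liminf_{\eps\to0}\eps^{-2/3}\lambda_\eps>0$.
\item If $d=2$ and $\KK_1,\dots,\KK_n$ are disjoint KAM families for $g$, then
\[
\liminf_{\eps\to0}\eps^{-2/3}\lambda_\eps\ge\Lambda(\KK_1)+\dots+\Lambda(\KK_n).
\]
\end{enumerate}
\end{theorem}

In particular, the two-thirds lower bound holds for every $C^\infty$ symplectic diffeomorphism of $\Tt^{2k}$ with a nondegenerate elliptic periodic point, provided that $k=1$ or that $\Sigma$ is invertible (Corollary~\ref{cor:elliptic}).

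The power $2/3$ and the constant $c_*$ are well known in integrable problems. They occur at the band edge of the Anderson model~\cite{DG} and for nilpotent linear stochastic equations~\cite{PW}. Baxendale and Goukasian~\cite{BG} proved the corresponding asymptotics for Hamiltonian flows with one degree of freedom under white noise. Lam and Kurchan~\cite{LK} derived the scaling formally for integrable flows with any number of degrees of freedom. In all these works, the unperturbed system is integrable wherever the noisy orbit goes. In Theorem~\ref{thm:main}, the tori may form a nowhere dense set of small measure. The orbit may then spend most of its time in a region where nothing is known about the derivative, and one must show that the growth acquired near the tori is not lost there.

Our first application is to billiards. A \emph{convex table} is a domain $D$ in the Euclidean plane, the sphere or the hyperbolic plane, bounded by a simple closed $C^2$ curve of positive geodesic curvature. Its billiard map is a toral map of $\Tt^2$; see Section~\ref{sec:billiards}. For geodesic disks, $\lambda_\eps=0$ for every noise~\cite{DLG}.

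\begin{theorem}\label{thm:billiards}
Let $D$ be a convex table which is not a geodesic disk.
\begin{enumerate}
\item If $\partial D$ is $C^\infty$, then $\liminf_{\eps\to0}\eps^{-2/3}\lambda_\eps>0$ for every noise.
\item If $D$ is a Euclidean ellipse, then for every noise
\[
\lim_{\eps\to0}\eps^{-2/3}\lambda_\eps=c_*\int_{\Tt^2}(a^2b)^{1/3}\,dm\in(0,\infty),
\]
where $a$ and $b$ are computed on the invariant curves of the ellipse.
\item If $\partial D$ is only $C^2$ and $\Sigma$ is invertible, then $\liminf_{\eps\to0}\eps^{-2}\lambda_\eps>0$.
\end{enumerate}
\end{theorem}

The rigidity theorem of~\cite{DLG} thus has a sharp quantitative form. A smooth table is a disk as soon as $\lambda_\eps=o(\eps^{2/3})$ along one sequence $\eps\to0$, and this becomes false if $o$ is replaced by $O$.

Our second application is to the generalized standard maps
\[
g_V(y_1,y_2)=(y_1+y_2+V(y_1),\,y_2+V(y_1))\pmod 1,\qquad V\in C^1(\Rr/\Zz).
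\]

\begin{theorem}\label{thm:standard}
Let $V$ be non-constant.
\begin{enumerate}
\item Let $V$ be $C^\infty$. Suppose that $g_V$ has a nondegenerate elliptic periodic point, or that $V$ has mean zero and is small enough in the $C^\infty$ topology. Then $\liminf_{\eps\to0}\eps^{-2/3}\lambda_\eps>0$ for every noise.
\item If $V(y)=-\frac1\pi\arctan\frac{c\sin2\pi y}{1+c\cos2\pi y}$ with $c>0$ small, then for every noise $\eps^{-2/3}\lambda_\eps$ has a finite positive limit.
\item If $V$ is only $C^1$ and $\Sigma$ is invertible, then $\liminf_{\eps\to0}\eps^{-2}\lambda_\eps>0$.
\end{enumerate}
\end{theorem}

The maps in~(2) are the integrable maps of Suris~\cite{Suris}. Quantitative results for the standard map have so far concerned large parameters. Blumenthal, Xue and Young~\cite{BXY} treated the random map in that regime, and positivity of the deterministic entropy was recently obtained in~\cite{OpenAI,Slij}. Those proofs rely on strong hyperbolicity on most of the torus, whereas ours uses no hyperbolicity.

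We do not know whether the two-thirds bound holds for all $C^2$ tables or for all non-constant potentials. Nor do we know whether ellipses are the only smooth planar tables with $\lambda_\eps=O(\eps^{2/3})$.

The lower bounds are proved in three steps. First, an entropy inequality in the tradition of Furstenberg~\cite{Fur}, Ledrappier~\cite{Led} and Baxendale~\cite{Bax} bounds $\lambda_\eps$ from below by the information that a point of the projective bundle carries about the last noise increment. We write this inequality with test functions, so that any part of the phase space can be discarded. Second, we choose test functions supported near the tori and rescale tangent directions as in~\cite{PW,BG}. In the limit, the stationary measure becomes stationary for a diffusion on each projective fibre. Third, shear and tilt force this diffusion to produce information at a positive rate. In dimension two the rate can be computed, and it gives exactly the constant $c_*$. The upper bound for ellipses uses the same limit, together with a norm adapted to the separatrices and to the grazing collisions.

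Section~\ref{sec:entropy} contains the entropy inequality and the proof of Theorem~\ref{thm:gap}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:KAM}, and the matching upper bound for integrable maps in Section~\ref{sec:integrable}. Sections~\ref{sec:billiards} and~\ref{sec:standard} treat billiards and generalized standard maps.

\section{A quantitative invariance principle}\label{sec:entropy}

\subsection{The projective chain}
Let $M=\Tt^d\times\Pp^{d-1}$. We write its points as $z=(y,v)$, and do not distinguish a non-zero vector from its direction when no confusion can arise. Put
\[
\hat g(y,v)=(g(y),Dg(y)v),\qquad \tau_x(y,v)=(y+x,v),\qquad \ell(y,v)=\log\frac{|Dg(y)v|}{|v|}.
\]
For a measure $\rho$ on $M$, let $\rho'=\Ee\,(\tau_{\eps\xi})_*\rho$. All the probability measures on $M$ considered below project to $m$. We shall use the following consequence: if such measures $\rho_n$ converge weakly to $\rho$, then
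\begin{equation}\label{eq:weak}
\hat g_*\rho_n\to\hat g_*\rho\qquad\text{and}\qquad\int\ell\,d\rho_n\to\int\ell\,d\rho .
\end{equation}
Indeed, $\hat g$ and $\ell$ are continuous on the open set $N\times\Pp^{d-1}$, which has full $\rho$-measure, and $|\ell|$ is bounded by an $m$-integrable function of $y$.

Let $\xi'$ be an independent copy of $\xi$. For a continuous function $u\colon\supp\nu\times M\to\Rr$, define
\[
\JJ_u(\rho)=\int\Ee\Bigl[u(\xi,\tau_{\eps\xi}z)-e^{u(\xi',\tau_{\eps\xi}z)}+1\Bigr]\,d\rho(z).
\]

\subsection{The entropy inequality}
The next proposition is a variational form of the inequality between Furstenberg entropy and Lyapunov exponents~\cite{Fur,Led,Bax}. We give a proof because $g$ may be singular and $\nu$ is arbitrary. A similar additivity of entropy is used in~\cite{GK}.

\begin{proposition}\label{prop:entropy}
For every $\eps>0$ there is a probability measure $\rho_\eps$ on $M$, projecting to $m$, such that
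\[
\hat g_*\rho_\eps'=\rho_\eps,\qquad \int\ell\,d\rho'_\eps=\lambda_\eps,\qquad
\JJ_u(\rho_\eps)\le d\,\lambda_\eps\quad\text{for every continuous }u.
\]
\end{proposition}

\begin{proof}
Let $\sigma$ be the rotation invariant probability measure on $\Pp^{d-1}$. Set $\rho_0=m\times\sigma$ and $\rho_{j+1}=\hat g_*\rho_j'$. For a probability measure $\rho=f\rho_0$, let $S(\rho)=\int f\log f\,d\rho_0\ge0$.

We have $|\det Dg|=1$ on $N$, so the Jacobian of $\hat g$ with respect to $\rho_0$ is $e^{-d\ell}$. Since $\hat g$ is injective on $N\times\Pp^{d-1}$,
\begin{equation}\label{eq:S}
S(\rho_{j+1})=S(\rho_j')+d\int\ell\,d\rho_j'.
\end{equation}
Jensen's inequality gives $S(\rho_j')\le S(\rho_j)$, so all these entropies are finite.

Let $f_{j,x}$ be the density of $(\tau_{\eps x})_*\rho_j$, and let $\bar f_j=\Ee f_{j,\xi}$ be the density of $\rho_j'$. We apply the elementary inequality $su-te^u\le s\log(s/t)-s$ with $s=f_{j,x}(z)$, $t=\bar f_j(z)$ and $u=u(x,z)$, and integrate with respect to $\nu\times\rho_0$. The result is
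\[
\JJ_u(\rho_j)\le S(\rho_j)-S(\rho_j').
\]
We sum over $j<n$ and use~\eqref{eq:S}, $S(\rho_0)=0$ and $S(\rho_n)\ge0$. As $\JJ_u$ is linear in the measure, the average $\bar\rho_n=\frac1n\sum_{j<n}\rho_j$ satisfies
\[
\JJ_u(\bar\rho_n)\le d\int\ell\,d\bar\rho_n'.
\]
Since $\rho_0'=\rho_0$, the chain rule gives
\[
\int\ell\,d\bar\rho_n'=\frac1n\,\Ee\iint\log\frac{|DF^n(y)v|}{|v|}\,d\sigma(v)\,dm(y).
\]
For every invertible matrix $B$, the integral $\int\log(|Bv|/|v|)\,d\sigma$ differs from $\log\|B\|$ by at most a constant depending on $d$. Hence the right-hand side tends to $\lambda_\eps$. Finally, $\hat g_*\bar\rho_n'-\bar\rho_n=(\rho_n-\rho_0)/n\to0$. By~\eqref{eq:weak}, any weak limit point of $\bar\rho_n$ has the required properties.
\end{proof}

Let $\|v\|_y$ be a positive measurable function with $\|tv\|_y=|t|\,\|v\|_y$. Suppose that $|\log(\|v\|_y/|v|)|$ is bounded by an integrable function of $y$. The first two identities of the proposition then give
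\begin{equation}\label{eq:norm}
\lambda_\eps=\int\log\frac{\|Dg(y)v\|_{g(y)}}{\|v\|_y}\,d\rho_\eps'+\int\Ee\log\frac{\|v\|_{y+\eps\xi}}{\|v\|_y}\,d\rho_\eps ,
\end{equation}
because the integrals of $\log(\|v\|_y/|v|)$ cancel.

\subsection{The quadratic lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose that $\eps^{-2}\lambda_\eps\to0$ along a sequence $\eps\to0$. We may assume that $\rho_\eps\to\rho$ along it. Then also $\rho_\eps'\to\rho$, so $\hat g_*\rho=\rho$ by~\eqref{eq:weak}.

Take $\psi\in C^\infty(M)$, $c\in\Rr^d$ and $u(x,z)=\eps\langle c,x\rangle\psi(z)$. Since $\Ee\xi=0$, Taylor's formula gives
\[
\JJ_u(\rho_\eps)=\eps^2\int\Bigl(\langle\Sigma c,\nabla_y\psi\rangle-\tfrac12\langle\Sigma c,c\rangle\psi^2\Bigr)d\rho_\eps+O(\eps^3).
\]
By Proposition~\ref{prop:entropy}, the same integrand has non-positive integral with respect to $\rho$. Replacing $\psi$ by $t\psi$ and letting $t\to0^\pm$, we get $\int\langle\Sigma c,\nabla_y\psi\rangle\,d\rho=0$. As $\Sigma$ is invertible, $\rho$ is invariant under all translations, that is, $\rho=m\times\eta$. The identity $\hat g_*\rho=\rho$ now says that $Dg(y)_*\eta=\eta$ for $m$-a.e.\ $y$. This contradicts the hypothesis.
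\end{proof}

\begin{lemma}\label{lem:unipotent}
If $B^2=0$, then every probability measure on $\Pp^{d-1}$ invariant under $\Id+B$ is supported on the projectivization of $\ker B$.
\end{lemma}

\begin{proof}
If $Bw\ne0$, the direction of $(\Id+B)^nw=w+nBw$ converges to that of $Bw\in\ker B$. So the direction of $w$ is not recurrent, and the claim follows from Poincar\'e's recurrence theorem.
\end{proof}

\begin{remark}\label{rem:two}
Let $R(y)=(-y_2,y_1)$ and $P(y)=(y_1,y_2+V(y_1))$ on $\Rr^2/\Zz^2$, with $V$ smooth and non-constant. The map $g=PRP^{-1}$ preserves a smooth Riemannian metric. For this metric the first integral in~\eqref{eq:norm} vanishes and the second is $O(\eps^2)$. On the other hand, the group generated by the matrices $Dg(y)$ contains $R$ and a non-trivial unipotent matrix. By Lemma~\ref{lem:unipotent}, Theorem~\ref{thm:gap} applies. Hence $\lambda_\eps$ is exactly of order $\eps^2$.
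\end{remark}

\section{Random perturbations of KAM families}\label{sec:KAM}

\subsection{Existence of KAM families}
A periodic point of a symplectic map of $\Tt^{2k}$ is \emph{nondegenerate elliptic} if three conditions hold: its multipliers are $e^{\pm2\pi i\omega_j}$ with $\omega\in\Rr^k$; $\langle n,\omega\rangle\notin\Zz$ for $n\in\Zz^k$ with $0<\sum|n_j|\le4$; and the torsion matrix of its Birkhoff normal form is invertible.

We use the KAM theorem in the form that provides one smooth chart for a whole Cantor family of tori. It is due to Lazutkin~\cite{Laz73,Laz93} and P\"oschel~\cite{Pos}. For billiards see also~\cite{KP}, and~\cite{PT} for tables on Riemannian surfaces.

\begin{theorem}[KAM]\label{thm:KAM}
In each of the following cases there is a KAM family with $k=d/2$ and with $D\alpha(I)$ invertible for all $I\in\Theta$.
\begin{enumerate}
\item The map is a $C^\infty$ symplectic diffeomorphism with a nondegenerate elliptic periodic point. The family can be taken in any neighbourhood of the periodic orbit.
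\item The map is the billiard map of a $C^\infty$ convex table. The family can be taken in any neighbourhood of a boundary circle of the collision space, and $p=1$.
\item The map is an exact symplectic perturbation of $(y_1,y_2)\mapsto(y_1+y_2,y_2)$ on $\Rr/\Zz\times\Rr$ which is small enough in the $C^\infty$ topology. The circles of the family are close to horizontal ones, and $p=1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:period}
For an orbit of period $p$, the references give a chart $\Psi_0$ in which $g^p$ acts on the tori by $\varphi\mapsto\varphi+\beta(I)$, with $\beta(I)\in\Rr^k$. To obtain the form of Definition~\ref{def:KAM}, put $\Psi(j,\varphi,I)=g^j\Psi_0(\varphi-j\beta(I)/p,I)$ for $0\le j<p$, and $\alpha=(1,\beta/p)$.
\end{remark}

\subsection{Rescaling and averaging}\label{ss:averaging}
Fix a KAM family $\KK$. We replace $\Theta$ by the closure of the set of its Lebesgue density points, which changes it by a null set. A smooth function that vanishes on a set vanishes to infinite order at its density points. Therefore
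\begin{equation}\label{eq:flat}
\Psi^{-1}g\Psi(\varphi,I)-(\varphi+\alpha(I),I)\quad\text{vanishes to infinite order on }G\times\Theta .
\end{equation}

From now on $\delta=\eps^{1/3}$. We describe a tangent vector $v$ at a point $y$ of the chart by
\[
w=(w_1,w_2)=\bigl(D\varphi(y)v,\ \delta^{-2}DI(y)v\bigr)\in\Rr^k\times\Rr^{d-k}.
\]
Define matrices $A=A(I)$ and $Q=Q(\varphi,I,x)$ by
\[
Aw=(D\alpha(I)w_2,0),\qquad Qw=(0,q(\varphi,I,x)w_1).
\]
We have $A^2=Q^2=0$, and $Q$ is linear in $x$. Let $\hat A$ and $\hat Q$ be the corresponding linear vector fields, viewed as differential operators on $\Rr^d\setminus\{0\}$ or on $\Pp^{d-1}$.

\begin{lemma}\label{lem:step}
The following hold uniformly for $x\in\supp\nu$ and for $y$ at distance $O(\delta^{1/2})$ from $\KK$.
\begin{enumerate}
\item The map $\tau_{\eps x}$ changes $(\varphi,I)$ by $O(\delta^3)$, and multiplies $w$ by $\Id+\delta Q+O(\delta^3)$.
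\item The map $\hat g$ sends $(\varphi,I)$ to $(\varphi+\alpha(I),I)+O(\delta^3)$, and multiplies $w$ by $\Id+\delta^2A+O(\delta^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Before rescaling, the translation acts on the coordinates of $v$ by the matrix
\[
D\Psi^{-1}(y+\eps x)\bigl(D\Psi^{-1}(y)\bigr)^{-1}=\Id+O(\eps).
\]
Its lower left block is $\eps q(\varphi,I,x)+O(\eps^2)$. The rescaling multiplies this block by $\delta^{-2}$, multiplies the upper right block by $\delta^2$, and does not change the diagonal blocks. This proves~(1). By~\eqref{eq:flat}, on the region considered the map $g$ differs from $(\varphi+\alpha(I),I)$, in the $C^1$ norm, by less than any power of $\delta$. This proves~(2).
\end{proof}

Let $w'$ be the image of $w$ under the full step $\hat g\tau_{\eps\xi}$. Then $w'=(e^{\delta^2A}e^{\delta Q}+O(\delta^3))w$. Since $\Ee Q(\varphi,I,\xi)=0$, for every smooth function $\psi$ and for $|w|=1$,
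\begin{equation}\label{eq:generator}
\Ee\,\psi(w')-\psi(w)=\delta^2\bigl(\hat A+\tfrac12\Ee\,\hat Q(\varphi,I,\xi)^2\bigr)\psi(w)+O(\delta^3).
\end{equation}
We average this operator over the torus and set
\[
\LL_I=\hat A(I)+\frac12\int_G\Ee\,\hat Q(\varphi,I,\xi)^2\,d\varphi .
\]
A probability measure $\mu$ on $\Pp^{d-1}$ is \emph{$\LL_I$-stationary} if $\int\LL_I\psi\,d\mu=0$ for all $\psi\in C^\infty(\Pp^{d-1})$.

Choose a smooth function $\chi_\delta(I)$ with values in $[0,1]$, equal to $1$ on $\Theta$, supported in the $\delta^{1/2}$-neighbourhood of $\Theta$, and with gradient $O(\delta^{-1/2})$. We extend it by zero outside the chart. Two properties matter. By Lemma~\ref{lem:step}, each half-step changes $\chi_\delta$ by only $O(\delta^{5/2})=o(\delta^2)$. Moreover, $\chi_\delta\to1_\KK$ in $L^1(m)$, because $\Theta$ is closed.

Let $\mu_\eps$ be the measure $\chi_\delta\rho_\eps$ written in the coordinates $(\varphi,I,w)\in G\times J\times\Pp^{d-1}$. Let $\bar m$ be the image of $m|_\KK$ under $I$; it is equivalent to Lebesgue measure on $\Theta$.

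\begin{proposition}\label{prop:averaging}
Suppose that $\mu_\eps\to\mu$ weakly along a sequence $\eps\to0$.
\begin{enumerate}
\item We have $d\mu=d\varphi\,d\mu_I(w)\,d\bar m(I)$, where $\mu_I$ is an $\LL_I$-stationary probability measure for $\bar m$-a.e.\ $I$.
\item Let $W(\varphi,I,w;x)$ be a smooth function on $G\times J\times\Pp^{d-1}\times\Rr^d$ which is linear in $x$. Then, along the sequence,
\begin{equation}\label{eq:information}
d\,\liminf\delta^{-2}\lambda_\eps\ge\int\Ee\Bigl[\hat Q(\varphi,I,\xi)W(\,\cdot\,;\xi)-\tfrac12W(\,\cdot\,;\xi)^2\Bigr]d\mu .
\end{equation}
For finitely many disjoint KAM families, the right-hand side may be replaced by the sum of the corresponding integrals.
\end{enumerate}
\end{proposition}

\begin{proof}
The projection of $\mu_\eps$ to $\Tt^d$ is $\chi_\delta m$, so that of $\mu$ is $m|_\KK$. For a smooth function $\psi(\varphi,I,w)$, put $\Phi=\chi_\delta\psi$. Since $\hat g_*\rho'_\eps=\rho_\eps$,
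\begin{equation}\label{eq:stationary}
\int\Ee\bigl[\Phi(\hat g\tau_{\eps\xi}z)-\Phi(z)\bigr]d\rho_\eps(z)=0 .
\end{equation}
The map $g$ is injective on $N$, and it sends a neighbourhood of $\KK$ diffeomorphically onto a neighbourhood of $\KK$. So, up to a null set, the integrand vanishes unless $y$ is at distance $O(\delta^{1/2})$ from $\KK$, where Lemma~\ref{lem:step} applies.

Letting $\eps\to0$ in~\eqref{eq:stationary}, we see that $\mu$ is invariant under the map $(\varphi,I,w)\mapsto(\varphi+\alpha(I),I,w)$. An ergodic translation of $G$ is uniquely ergodic. Hence the conditional measures of $\mu$ given $(I,w)$ are equal to $d\varphi$, which gives the product form.

Now take $\psi$ independent of $\varphi$. The changes of $\chi_\delta$ and of $I$ contribute $o(\delta^2)$ to~\eqref{eq:stationary}. Dividing by $\delta^2$ and using~\eqref{eq:generator}, we get
\[
0=\int\bigl(\hat A+\tfrac12\Ee\hat Q^2\bigr)\psi\,d\mu=\iint\LL_I\psi\,d\mu_I\,d\bar m(I).
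\]
We apply this to products $\psi_1(I)\psi_2(w)$, with $\psi_2$ in a countable $C^2$-dense set, and obtain~(1).

For~(2), let $u(x,z)=\delta\,\chi_\delta(I)\,W(\varphi,I,w;x)$. By Lemma~\ref{lem:step}(1),
\begin{align*}
u(\xi,\tau_{\eps\xi}z)&=\delta\chi_\delta W(\,\cdot\,;\xi)+\delta^2\chi_\delta\,\hat Q(\varphi,I,\xi)W(\,\cdot\,;\xi)+O(\delta^3),\\
\Ee\,e^{u(\xi',\tau_{\eps\xi}z)}-1&=\tfrac12\delta^2\chi_\delta^2\,\Ee\,W(\,\cdot\,;\xi')^2+O(\delta^3).
\end{align*}
In the second line the linear term is absent, because $u$ is linear in $\xi'$, which is centered and independent of $\xi$. The term of order $\delta$ in the first line has mean zero. Also $\int(\chi_\delta-\chi_\delta^2)\,dm\to0$. So $\delta^{-2}\JJ_u(\rho_\eps)$ converges to the right-hand side of~\eqref{eq:information}, and Proposition~\ref{prop:entropy} gives the inequality. For disjoint families and small $\delta$, the test functions $u$ have disjoint supports, and $\JJ_u$ is additive.
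\end{proof}

\subsection{The lower bound in any dimension}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Suppose that $\delta^{-2}\lambda_\eps\to0$ along a sequence, and pass to a subsequence along which $\mu_\eps\to\mu$. In~\eqref{eq:information}, take $W=t\langle c,x\rangle\psi_1(\varphi,I)\psi_2(w)$ and let $t\to0^\pm$. We get
\[
\int\psi_1\,\hat Q(\varphi,I,\Sigma c)\psi_2\,d\mu=0 .
\]
Thus, for $\bar m$-a.e.\ $I$,
\[
\int\hat Q(\varphi,I,x)\psi\,d\mu_I=0\qquad\text{for all }\varphi\in G,\ x\in\ran\Sigma,\ \psi\in C^\infty(\Pp^{d-1}).
\]
Here we used a countable dense set of test functions and continuity in $\varphi$.

Almost surely $\xi\in\ran\Sigma$, so the second order part of $\LL_I\psi$ has zero $\mu_I$-integral. Stationarity then gives $\int\hat A\psi\,d\mu_I=0$ for all $\psi$. Hence $\mu_I$ is invariant under the flows of $\hat A$ and of all the fields $\hat Q(\varphi,I,x)$ above. By Lemma~\ref{lem:unipotent}, every $w$ in the support of $\mu_I$ satisfies
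\[
D\alpha(I)w_2=0,\qquad q(\varphi,I,x)w_1=0\quad\text{for all }\varphi\in G,\ x\in\ran\Sigma .
\]
For a sheared and tilted torus this forces $w=0$, which is impossible.
\end{proof}

\subsection{The sharp constant in dimension two}
Let $d=2$, and use the coordinate $t=w_2/w_1$ on $\Pp^1$. Then
\[
\hat Q=q\,\partial_t,\qquad\hat A=-at^2\partial_t,\qquad\LL_I=\tfrac b2\,\partial_t^2-at^2\partial_t .
\]
Applying $\LL_I$ to $\log|w|=\log|w_1|+\frac12\log(1+t^2)$ gives the function
\begin{equation}\label{eq:Upsilon}
\Upsilon_I(t)=at+\LL_I\bigl(\tfrac12\log(1+t^2)\bigr)=\frac{at}{1+t^2}+\frac b2\,\frac{1-t^2}{(1+t^2)^2}.
\end{equation}
When $ab\ne0$, we define $c=(b/2a)^{1/3}$ and $\gamma=ac=b/(2c^2)=(a^2b/2)^{1/3}$. In the variable $\zeta=t/c$ we have $\LL_I=\gamma(\partial_\zeta^2-\zeta^2\partial_\zeta)$. The stationary density of this operator is classical~\cite{DG,PW,LK}. We include the computation, together with an identity for its Fisher information of the type found in~\cite{BBP}.

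\begin{lemma}\label{lem:riccati}
Let $\mu_I$ be $\LL_I$-stationary. Then $\int\Upsilon_I\,d\mu_I=c_*(a^2b)^{1/3}$. If $ab\neq0$, then in the variable $\zeta$ the measure $\mu_I$ has a density $f$ which does not depend on $I$, and
\begin{equation}\label{eq:fisher}
\sup_{\psi\in C_c^\infty(\Rr)}\int\bigl(\psi'-\tfrac12\psi^2\bigr)f\,d\zeta=2^{1/3}c_* .
\end{equation}
\end{lemma}

\begin{proof}
Let $ab\ne0$. In the coordinate $\eta=-1/\zeta$ we have
\[
\gamma^{-1}\LL_I=\eta^4\partial_\eta^2+(2\eta^3-1)\partial_\eta .
\]
Take $\psi$ of compact support with $\psi'(0)=1$. Applied to $n^{-1}\psi(n\eta)$, this operator gives functions converging boundedly to $-1_{\{\eta=0\}}$. So $\mu_I$ has no atom at $\zeta=\infty$.

On $\Rr$, stationarity says that $f'+\zeta^2f=C$ in the sense of distributions, for some constant $C$. The integrable solution is
\[
f(\zeta)=Ce^{-\zeta^3/3}\int_{-\infty}^\zeta e^{s^3/3}\,ds=C\int_0^\infty e^{-s(\zeta-s/2)^2-s^3/12}\,ds .
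\]
It is positive, and $\zeta^2f(\zeta)\to C$ as $\zeta\to\pm\infty$ by l'H\^opital's rule. We integrate first in $\zeta$. After pairing $\zeta$ with $-\zeta$, monotone convergence applies, and
\[
m_1:=\lim_{R\to\infty}\int_{-R}^R\zeta f\,d\zeta
=\frac{\int_0^\infty\frac s2\,s^{-1/2}e^{-s^3/12}\,ds}{\int_0^\infty s^{-1/2}e^{-s^3/12}\,ds}
=\frac{12^{1/3}\sqrt\pi}{2\,\Gamma(1/6)}=2^{1/3}c_* .
\]
For the even function $j(\zeta)=\frac12\log(1+c^2\zeta^2)$, integration by parts gives
\[
\int_{-R}^R(j''-\zeta^2j')f\,d\zeta=\bigl[j'f-Cj\bigr]_{-R}^R\longrightarrow0 .
\]
By~\eqref{eq:Upsilon}, $\int\Upsilon_I\,d\mu_I=\gamma m_1=c_*(a^2b)^{1/3}$. Similarly,
\[
\int_{-R}^R\frac{f'^2}{f}\,d\zeta=\int_{-R}^Rf'\Bigl(\frac Cf-\zeta^2\Bigr)d\zeta
=\bigl[C\log f-\zeta^2f\bigr]_{-R}^R+2\int_{-R}^R\zeta f\,d\zeta\longrightarrow2m_1 .
\]
The integral in~\eqref{eq:fisher} equals $\frac12\int f'^2/f-\frac12\int(\psi+f'/f)^2f$. Since $C_c^\infty(\Rr)$ is dense in $L^2(f\,d\zeta)$, the supremum is $m_1$.

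It remains to treat $ab=0$. If $b=0$ and $a\ne0$, then $\mu_I$ is the point mass at $t=0$, by Lemma~\ref{lem:unipotent}. If $a=0$ and $b>0$, then the restriction of $\mu_I$ to $\Rr$ is a finite measure with zero second derivative, so $\mu_I$ is the point mass at $t=\infty$. In both cases $\Upsilon_I$ vanishes on the support of $\mu_I$. If $a=b=0$, it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Choose a sequence realizing the lower limit, along which the measures $\mu_\eps$ of all the families converge. For each family take
\[
W=\vartheta(I)\,q(\varphi,I,x)\,c(I)^{-1}\psi\bigl(t/c(I)\bigr).
\]
Here $\psi\in C_c^\infty(\Rr)$, and $\vartheta$ is smooth with values in $[0,1]$ and with compact support in $\{ab\ne0\}$. Since $b/c^2=2\gamma$, the integral in~\eqref{eq:information} equals
\[
\int2\gamma(I)\int\bigl(\vartheta\psi'-\tfrac12\vartheta^2\psi^2\bigr)f\,d\zeta\,d\bar m(I).
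\]
Let $\vartheta$ increase to the indicator of $\{ab\neq0\}$, and then take the supremum over $\psi$. By~\eqref{eq:fisher} we obtain $2\Lambda(\KK)$. Summing over the families and dividing by $d=2$ completes the proof.
\end{proof}

\subsection{When the tori are tilted}

\begin{lemma}\label{lem:tilt}
Let $I\in\Theta$ be such that the translation by $\alpha(I)$ is ergodic.
\begin{enumerate}
\item Suppose that a component of $\Psi(G\times\{I\})$ lifts to a compact submanifold of $\Rr^d$. If $\Sigma$ is invertible or $d=2$, then the torus is tilted.
\item Suppose that $d=2$, $p=1$ and $b(I)=0$, and let $e=(e_1,e_2)\in\ran\Sigma$. Write $y'=g(y)$, using continuous lifts. Then
\begin{equation}\label{eq:rigid}
e_2(y_1'-y_1)-e_1(y_2'-y_2)\quad\text{is constant on the circle.}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $d=2$ and $b(I)=0$. For $e\in\ran\Sigma$, the function $DI\,e$ is then constant on each component of the invariant curve. Write $dy_1\wedge dy_2=\varrho\,d\varphi\wedge dI$. By~\eqref{eq:flat} and area preservation, $|\varrho(\cdot,I)|$ is invariant under the translation by $\alpha(I)$, hence constant. Evaluating the area form on $(\partial_\varphi\Psi,e)$ gives
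\[
\partial_\varphi(e_2y_1-e_1y_2)=\varrho\,DI\,e .
\]
So $e_2y_1-e_1y_2$ is an affine function of $\varphi$ along each lifted component. This proves~(2). If a lift is a closed curve, the affine function is constant. For $e\ne0$ the embedded closed curve would then lie in a line, which is impossible. This proves~(1) for $d=2$.

Now let $\Sigma$ be invertible. Let $y_0=\Psi(\varphi_0,I)$ be a point of the lifted torus farthest from the origin. Suppose that $w_1\ne0$ is annihilated by $q(\varphi_0,I,x)$ for all $x\in\Rr^d$, and put $y(s)=\Psi(\varphi_0+sw_1,I)$. Then $D^2I(y_0)(\dot y(0),\cdot)=0$. Differentiating $DI(y(s))\dot y(s)=0$ shows that $\ddot y(0)$ is tangent to the torus, hence orthogonal to $y_0$. Therefore the second derivative of $|y(s)|^2$ at $s=0$ is $2|\dot y(0)|^2>0$. This contradicts the choice of $y_0$.
\end{proof}

Theorem~\ref{thm:KAM}(1), Lemma~\ref{lem:tilt}(1) and Theorem~\ref{thm:main}(1) give the following.

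\begin{corollary}\label{cor:elliptic}
Let $g$ be a $C^\infty$ symplectic diffeomorphism of $\Tt^{2k}$ with a nondegenerate elliptic periodic point. If $k=1$ or $\Sigma$ is invertible, then $\liminf_{\eps\to0}\eps^{-2/3}\lambda_\eps>0$.
\end{corollary}

\section{Random perturbations of integrable maps}\label{sec:integrable}

In this section $d=2$. We show that Theorem~\ref{thm:main}(2) is an equality for integrable maps.

\begin{defn}
Let $N$ be either $\Tt^2$ or the complement of a horizontal circle. Let $\overline N$ be $\Tt^2$ in the first case, and the closed annulus obtained by cutting along the circle in the second. A toral map $g$ is \emph{integrable} if:
\begin{enumerate}
\item $g$ is an orientation-preserving $C^\infty$ diffeomorphism of $N$, and $\|Dg\|\in L^1(m)$;
\item the periodic points of $g$ have measure zero;
\item $H\circ g=H$ on $N$ for some $H\in C^\infty(\overline N)$ which is constant on the boundary of $\overline N$, and whose critical points are nondegenerate and lie in $N$.
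\end{enumerate}
\end{defn}

Let $Z$ be the finite set of critical and boundary values of $H$. If $J$ is a component of $H(\overline N)\setminus Z$, then $H^{-1}(J)$ is a finite union of annuli, which $g$ permutes. They are foliated by periodic orbits of the Hamiltonian flow of $H$, and $g$ commutes with this flow. Take $I=H$, let $\varphi$ be the flow time divided by the period, and apply Remark~\ref{rem:period} to each cycle of annuli. By~(2), almost every rotation number is irrational. We obtain finitely many disjoint charts covering a set of full measure, and in each of them any compact interval $\Theta\subset J$ defines a KAM family. In particular, $a$ and $b$ are defined almost everywhere on $\Tt^2$.

\begin{theorem}\label{thm:integrable}
If $g$ is integrable, then for every noise
\[
\lim_{\eps\to0}\eps^{-2/3}\lambda_\eps=\Lambda:=c_*\int_{\Tt^2}(a^2b)^{1/3}\,dm<\infty .
\]
\end{theorem}

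For the upper bound we need a norm that is efficient near the singular level sets. Put
\[
h=|\nabla H|,\qquad\Delta=\prod_{c\in Z}|H-c|,\qquad L=\delta^{-2}\Delta^{-1/4}.
\]
Since the critical points are nondegenerate, we have $\Delta\le Ch^2$, and $\Delta^{-s}\in L^1(m)$ for every $s<1$. The map $g$ permutes the critical points and is a diffeomorphism near them, so $h\le C\,h\circ g$. The function
\[
E=\Delta^{-1/2}+\|Dg\|\,h^{-3/2}
\]
is integrable, because near a critical point $\|Dg\|$ is bounded and $h$ is comparable to the distance to that point.

Let $B(y)$ be the matrix with rows $h^{-2}\nabla^\perp H$ and $\nabla H$. Its inverse has columns $\nabla^\perp H$ and $h^{-2}\nabla H$. Define
\[
|v|_{*,y}=\bigl|\operatorname{diag}(1,L(y))\,B(y)\,v\bigr| .
\]

\begin{lemma}\label{lem:crude}
There is a constant $C$ such that, for small $\eps$ and all $v\neq0$,
\begin{align*}
\log\frac{|Dg(y)v|_{*,g(y)}}{|v|_{*,y}}&\le C\delta^2E(y)\qquad\text{if }\Delta(y)>0,\\
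\Ee\log\frac{|v|_{*,y+\eps\xi}}{|v|_{*,y}}&\le C\delta^2E(y)\qquad\text{if }\Delta(y)>\eps^{3/4}.
\end{align*}
\end{lemma}

\begin{proof}
Since $g$ preserves $H$ and the area form,
\[
B(g(y))\,Dg(y)\,B(y)^{-1}=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
|s|\le\frac{\|Dg(y)\|}{h(y)\,h(g(y))}\le\frac{C\|Dg(y)\|}{h(y)^2}.
\]
As $L\circ g=L$, the first logarithm is at most $|s|/L\le C\delta^2\|Dg\|h^{-3/2}$.

Now let $\Delta(y)>\eps^{3/4}$. Then $\Delta^{3/4}>\eps^{9/16}>\delta^2$, so
\begin{equation}\label{eq:scales}
h^{-2}\le C\Delta^{-1}\le CL,\qquad\eps L\le\eps^{7/48}.
\end{equation}
For $x\in\supp\nu$, the segment from $y$ to $y+\eps x$ stays in $N$, and $h$ and $\Delta$ vary along it by bounded factors. For $j=1,2$, the derivatives of order $j$ of the first row of $B$ are $O(h^{-1-j})$, and those of the second row are $O(1)$. Therefore
\[
B(y+\eps x)B(y)^{-1}=\Id+\eps X_1+\eps^2X_2,\qquad
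X_j=\begin{pmatrix}O(h^{-j})&O(h^{-2-j})\\O(h)&O(h^{-1})\end{pmatrix},
\]
where $X_1$ is linear in $x$. Conjugation by $\operatorname{diag}(1,L(y))$ divides the upper right entry by $L$ and multiplies the lower left entry by $L$. By~\eqref{eq:scales}, all the entries of $X_1$ and $X_2$ then become $O(L)$.

Moreover, $L(y+\eps x)/L(y)=1+\eps x_1+\eps^2x_2$, where $x_1=O(1/\Delta)$ is linear in $x$ and $x_2=O(1/\Delta^2)$. So the translation acts on $\operatorname{diag}(1,L)Bv$ by a matrix $\Id+X+O(\eps^2L^2)$, where $X=O(\eps L)$ is linear in $x$. We expand the logarithm of the norm. The linear term has mean zero, and the remainder is $O(\eps^2L^2)=O(\delta^2\Delta^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integrable}]
Theorem~\ref{thm:main}(2) and monotone convergence give $\liminf\delta^{-2}\lambda_\eps\ge\Lambda$.

For the upper bound, let $\chi$ be a smooth function of $H$ with values in $[0,1]$, vanishing when $H$ is near $Z$. Its support lies in the interior of a finite disjoint union of the KAM families described above. With $w$ as in Section~\ref{ss:averaging}, define
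\[
\log\|v\|_y=\chi(y)\log|w|+(1-\chi(y))\log|v|_{*,y}.
\]
We have $|\log(\|v\|_y/|v|)|\le C(\log(1/\eps)+|\log\Delta(y)|)$, so~\eqref{eq:norm} applies. We split its right-hand side into four parts.

\emph{The variation of $\chi$.} The function $\chi$ is $g$-invariant, and the translation changes it by $O(\eps)$. Near $\supp\chi$, both $|w|$ and $|v|_{*,y}$ are comparable to $|v|+\delta^{-2}|DH(y)v|$, uniformly in $\eps$. Hence the variation of $\chi$ contributes $O(\eps)$.

\emph{The singular layer.} The set $\{\Delta\le\eps^{3/4}\}$ has measure $O(\eps^{7/10})$. The above bound for $\log(\|v\|_y/|v|)$ has norm $O(\log(1/\eps))$ in $L^{100}(m)$, and so do its translates. By H\"older's inequality, this set contributes $o(\eps^{2/3})$ to the second integral in~\eqref{eq:norm}.

\emph{The remaining terms with $|v|_*$.} By Lemma~\ref{lem:crude}, they are at most $C\delta^2\int(1-\chi)E\,dm$, with $C$ independent of $\chi$.

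\emph{The terms with $|w|$.} By~\eqref{eq:generator}, the two half-steps together contribute
\[
\int\chi\,\Ee\log\frac{|w'|}{|w|}\,d\rho_\eps+O(\eps)
=\delta^2\int\chi\,\bigl(\hat A+\tfrac12\Ee\hat Q^2\bigr)\log|w|\,d\rho_\eps+O(\eps).
\]
By Proposition~\ref{prop:averaging}(1) and Lemma~\ref{lem:riccati}, every limit point of the last integral equals
\[
\iint\chi\,\Upsilon_I\,d\mu_I\,d\bar m=c_*\int\chi\,(a^2b)^{1/3}\,dm,
\]
where the left-hand side is summed over the families.

Altogether,
\[
\limsup_{\eps\to0}\delta^{-2}\lambda_\eps\le c_*\int\chi\,(a^2b)^{1/3}\,dm+C\int(1-\chi)E\,dm .
\]
Taking $\chi=0$ and comparing with the lower bound shows that $\Lambda<\infty$. Letting $\chi$ increase to $1$ almost everywhere completes the proof.
\end{proof}

\section{Random billiards}\label{sec:billiards}

\subsection{The billiard map}
We use the conventions of~\cite[Section~4]{DLG}. The boundary of $D$ has unit length, arc-length parameter $s$ and geodesic curvature $\kappa(s)>0$. A collision is described by $s$ and the angle $\theta\in[0,\pi]$, or by $s$ and $r=-\cos\theta$.

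The billiard map $\phi(s,\theta)=(s_1,\theta_1)$ fixes the two boundary circles pointwise and preserves $\sin\theta\,ds\,d\theta$. It satisfies
\begin{equation}\label{eq:grazing}
D\phi(s,\theta)\longrightarrow\begin{pmatrix}1&2/\kappa(s)\\0&1\end{pmatrix}\qquad\text{as }\theta\to0^+ .
\end{equation}
If $\partial D$ is $C^\infty$, then $\phi$ is a $C^\infty$ diffeomorphism of the closed annulus; see~\cite{Laz73,DC}. Identifying $r=-1$ with $r=1$ gives a toral map $T$ of $\Tt^2=\Rr/\Zz\times\Rr/2\Zz$, with $N=\{|r|<1\}$ and
\begin{equation}\label{eq:DT}
DT=\operatorname{diag}(1,\sin\theta_1)\,D\phi\,\operatorname{diag}(1,1/\sin\theta).
\end{equation}
The curvature $\kappa$ is constant if and only if $D$ is a geodesic disk.

\subsection{Smooth tables}

\begin{proof}[Proof of Theorem~\ref{thm:billiards}(1)]
By Theorem~\ref{thm:KAM}(2), there are KAM families of sheared circles arbitrarily close to $\theta=0$. By Theorem~\ref{thm:main}, it suffices to show that in a family close enough to $\theta=0$, every circle with irrational rotation is tilted. Suppose instead that there are such circles with $b=0$ arbitrarily close to $\theta=0$. We shall prove that $\kappa$ is constant.

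By~\eqref{eq:grazing} and Taylor's formula,
\[
s_1=s+2\theta/\kappa+O(\theta^2),\qquad\theta_1=\theta+\beta(s)\theta^2+O(\theta^3).
\]
The terms of order $\theta^2$ in the identity $\sin\theta_1\det D\phi=\sin\theta$ give $3\beta+2(1/\kappa)'=0$. It follows that Lazutkin's variable $Y=\theta\kappa^{-1/3}$ changes by only $O(\theta^3)$ in one step.

Take a point on one of these circles, with $Y=Y_0$ small, and follow its orbit until $s$ has made a full turn. This takes $O(1/Y_0)$ steps. So along this piece of orbit
\begin{equation}\label{eq:lazutkin}
\theta=Y_0\,\kappa(s)^{1/3}\bigl(1+O(Y_0)\bigr),
\end{equation}
and the values of $s$ are $O(Y_0)$-dense in $\partial D$.

Fix $e\neq0$ in $\ran\Sigma$. By~\eqref{eq:rigid}, the quantity $e_2(s_1-s)-e_1(r_1-r)$ is constant on the circle. If $e_2=0$, then $r_1-r$ is constant, and it must vanish because $r$ is bounded. So $\theta$ is constant along the orbit, and by~\eqref{eq:lazutkin} the function $\kappa^{1/3}$ is constant up to $O(Y_0)$. If $e_2\ne0$, we use $r_1-r=O(\theta^3)$ to see that $\theta/\kappa$ is constant up to $O(Y_0^2)$ along the piece of orbit. By~\eqref{eq:lazutkin}, the function $\kappa^{-2/3}$ is then constant up to $O(Y_0)$. In both cases, letting $Y_0\to0$ shows that $\kappa$ is constant, a contradiction.
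\end{proof}

\subsection{Ellipses}

\begin{proof}[Proof of Theorem~\ref{thm:billiards}(2)]
We check that $T$ is integrable. It is an orientation-preserving analytic diffeomorphism of $N$. By~\eqref{eq:DT}, $\|DT\|\le C(1-r^2)^{-1/2}$, which is integrable. No iterate of $T$ is the identity, since points near $\theta=0$ advance by small positive amounts. By analyticity, the periodic points have measure zero.

Write the ellipse as $\langle Px,x\rangle=1$, with $P$ symmetric. Joachimsthal's integral~\cite{Tab} is $|Px|\sin\theta$, and the curvature is $\kappa=\det P/|Px|^3$. Hence
\[
H(s,r)=(1-r^2)\,\kappa(s)^{-2/3}
\]
is $T$-invariant. It is smooth on the closed annulus and vanishes on its boundary. Its critical points are the four points with $r=0$ and $\kappa'(s)=0$. They are nondegenerate, because the ellipse is not a circle. Theorem~\ref{thm:integrable} gives the limit, and part~(1) shows that it is positive.
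\end{proof}

\subsection{Tables of class $C^2$}

\begin{proof}[Proof of Theorem~\ref{thm:billiards}(3)]
The hypothesis of Theorem~\ref{thm:gap} is verified in~\cite[Section~4]{DLG}, and we recall the argument. Suppose that $\eta$ is invariant under $DT(y)$ for almost every $y\in N$. By continuity, this holds for every $y\in N$. By~\eqref{eq:grazing} and~\eqref{eq:DT}, the image of any direction under $DT$ tends to the horizontal one as $\theta\to0$. So $\eta$ is the point mass at the horizontal direction, and $r_1$ depends on $r$ only.

Area preservation now reads $\partial_ss_1\,\partial_rr_1=1$. Integrating in $s$ gives $\partial_rr_1=1$, and hence $\partial_ss_1=1$. Thus $\partial_\theta s_1$ does not depend on $s$. By~\eqref{eq:grazing}, $\kappa$ is constant, a contradiction.
\end{proof}

\section{Random generalized standard maps}\label{sec:standard}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
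(1) The case of an elliptic point is Corollary~\ref{cor:elliptic}. If $V$ has mean zero, the lift of $g_V$ to $\Rr/\Zz\times\Rr$ is exact. For small $V$, Theorem~\ref{thm:KAM}(3) gives a family of sheared circles. We claim that each of them with irrational rotation is tilted.

Otherwise, fix $e\ne0$ in $\ran\Sigma$. Let $u$ be the function $y_2$ on the circle, minus its mean with respect to $d\varphi$. Since $y_1'-y_1=y_2'$, relation~\eqref{eq:rigid} says that $(e_2-e_1)\,u\circ g_V+e_1u$ is constant. This function has mean zero, so it vanishes. If $u\ne0$, comparing $L^2$ norms gives $|e_2-e_1|=|e_1|\neq0$, so that $u\circ g_V=\pm u$. Then $u$ is invariant under the irrational rotation $g_V^2$, and hence $u=0$ after all. So the circle is horizontal, and $V(y_1)=y_2'-y_2=0$ for all $y_1$. This contradiction proves the claim, and Theorem~\ref{thm:main} applies.

\smallskip
(2) Put $x=2\pi y_1$, $\bar x=2\pi(y_1-y_2)$ and $\psi(x)=\arg(e^{ix}+c)$. In these coordinates $g_V$ is the map $(x,\bar x)\mapsto(2\psi(x)-\bar x,x)$. The function
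\[
H=\cos(x-\bar x)+c(\cos x+\cos\bar x)=|e^{ix}+c|\cos(\bar x-\psi(x))+c\cos x
\]
is symmetric in $x$ and $\bar x$, and is unchanged by $\bar x\mapsto2\psi(x)-\bar x$. So it is invariant.

The critical points of $H$ are $(0,0)$, $(\pi,\pi)$, $(0,\pi)$, $(\pi,0)$ and the two points $(x,-x)$ with $\cos x=-c/2$. The Hessian determinants are $c^2+2c$ at the first, $c^2-2c$ at the second, $-c^2$ at the next two, and $c^2-c^4/4$ at the last two. None of them vanishes for $0<c<1$.

The map $g_V$ is analytic, and no iterate of it is homotopic to the identity. So its periodic points have measure zero, and Theorem~\ref{thm:integrable} gives a finite limit. The potential is odd and tends to zero in the $C^\infty$ topology as $c\to0$, so the limit is positive by~(1).

\smallskip
(3) We have
\[
Dg_V(y)=\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\V'(y_1)&1\end{pmatrix},
\]
and $V'$ takes the value zero as well as a non-zero value. A measure invariant under almost all these matrices is invariant under all of them, by continuity. It is therefore invariant under a non-trivial upper triangular unipotent matrix and under a non-trivial lower triangular one. Lemma~\ref{lem:unipotent} shows that there is no such measure, and Theorem~\ref{thm:gap} applies.
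\end{proof}

\end{document}
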